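\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\WW}{\mathbb W}
\newcommand{\bW}{\boldsymbol W}
\newcommand{\LL}{\mathbb L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cJ}{\mathcal J}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
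\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of path-by-path well-posedness]
{A short proof of path-by-path well-posedness for rough differential
equations with Krylov--R\"ockner drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hao and L\^e recently proved that a rough differential equation driven by the
It\^o lift of Brownian motion, with uniformly elliptic diffusion coefficient
and a drift in the localized Krylov--R\"ockner class, almost surely has exactly
one solution from every initial value. We give a short proof of their theorem.
On each dyadic interval we freeze the diffusion coefficient and compare an
arbitrary solution with a Gaussian path. The only regularization estimate this
requires is one for Brownian motion itself, and it follows from time reversal.
The proof uses neither the sewing lemma nor any solvability or stability theory
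for rough differential equations. It also lowers the spatial regularity of the
diffusion coefficient from $C^{2+\eps}$ to $C^{1+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$. The subject of this paper
is the equation
\begin{equation}\label{eq:SDE}
 \mathrm dX_t=b(t,X_t)\dd t+\sigma(t,X_t)\dd W_t,\qquad t\in[0,T],
\end{equation}
in which the $d\times d$ matrix $\sigma$ is nondegenerate and the drift $b$ has
integrability but no continuity. Put
\[
 \LL^p_q:=L^q([0,T];L^p(\Rd)),\qquad
 \cJ:=\{(p,q)\in(2,\infty)^2:\ d/p+2/q<1\}.
\]
For additive noise and $b\in\LL^p_q$ with $(p,q)\in\cJ$, the existence of a
pathwise unique strong solution is the theorem of Krylov and R\"ockner
\cite{KR05}. Xia, Xie, Zhang and Zhao \cite{XXZZ20} treat elliptic Sobolev
coefficients $\sigma$ and drifts that satisfy the integrability condition
uniformly on unit balls.

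These results compare adapted processes. One may instead fix a Brownian path
and ask for uniqueness among all continuous paths. This is called path-by-path
uniqueness, and it does not follow from pathwise uniqueness \cite{SW20}. For
additive noise, Davie \cite{Dav07} proved it for bounded drifts. Shaposhnikov
\cite{Sha16} found a shorter argument based on the H\"older continuity of the
stochastic flow, and Anzeletti, L\^e and Ling \cite{ALL23} reached the whole
range $\cJ$. A fractional counterpart is given in \cite{BLM26}.

When the noise is multiplicative, the equation for a fixed path is read as a
rough differential equation (RDE) in the sense of Lyons \cite{Lyo98}. The
driver is the It\^o lift $\bW=(W,\WW)$, where
$\WW_{s,t}=\int_s^t(W_r-W_s)\otimes\mathrm dW_r$. Davie studied this problem
for $\sigma$ of class $C^{1+\eps}$, without drift in \cite{Dav08} and with
bounded drift in \cite{Dav11}; see the introduction of \cite{HL26} for comments
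on the latter argument. Multiplicative fractional noise is treated in
\cite{DG22}. For drifts in the localized Krylov--R\"ockner class,
path-by-path well-posedness is due to Hao and L\^e \cite{HL26}. Our purpose is
to give a simpler proof of their result.

Let $B_L$ be the closed ball of radius $L$ about the origin. The localized
space $\widetilde\LL^p_q$ consists of the Borel functions $f$ on
$[0,T]\times\Rd$ with
\[
 \|f\|_{\widetilde\LL^p_q}:=\sup_{z\in\Rd}\|f\1_{z+B_1}\|_{\LL^p_q}<\infty .
\]
The following hypotheses are in force throughout.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item[(H$_\sigma$)] The function $\sigma$ is continuous on $[0,T]\times\Rd$ and
differentiable in space. For some $\kappa_0>1$ and $\eps\in(0,1]$, and all
$t,x,y,\xi$,
\[
 \kappa_0^{-1}|\xi|\le|\sigma(t,x)\xi|\le\kappa_0|\xi|,\qquad
 |\nabla\sigma(t,x)-\nabla\sigma(t,y)|\le\kappa_0|x-y|^\eps .
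\]
The map $t\mapsto\sigma(t,\cdot)$ has bounded variation in the supremum norm.
\item[(H$_b$)] The drift $b$ is a fixed Borel function in $\widetilde\LL^p_q$
for some $(p,q)\in\cJ$.
\end{enumerate}
\end{assumption}

Write $Y_{s,t}:=Y_t-Y_s$ for the increments of a path, and set
\[
 G_{s,t}(y):=\sigma(s,y)W_{s,t}+(\nabla\sigma\,\sigma)(s,y)\WW_{s,t},
\]
where the last term has components
$\sum_{j,k,l}(\partial_k\sigma^i_j\,\sigma^k_l)(s,y)\WW^{lj}_{s,t}$. We use the
notion of solution of \cite[Definitions 2.4 and 3.6]{HL26}, which goes back to
\cite{Dav08}.

\begin{definition}\label{def:sol}
Fix $\omega$ and $u\in[0,T)$. A continuous path $Y:[u,T]\to\Rd$ is a
\emph{path-by-path solution} of
\begin{equation}\label{eq:RDE}
 \mathrm dY_t=b(t,Y_t)\dd t+\sigma(t,Y_t)\dd\bW_t(\omega)
\end{equation}
if $\int_u^T|b(r,Y_r)|\dd r<\infty$ and the remainder
\[
 J^Y_{s,t}:=Y_{s,t}-\int_s^tb(r,Y_r)\dd r-G_{s,t}(Y_s)
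\]
has finite $\theta$-variation for some $\theta\in(0,1)$. The latter means that
the sums $\sum_{[s,t]\in\cP}|J^Y_{s,t}|^\theta$ are bounded over all partitions
$\cP$ of $[u,T]$.
\end{definition}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there is an event $\Omega_0$ of probability one with
the following property. For all $\omega\in\Omega_0$ and all $x\in\Rd$, equation
\eqref{eq:RDE} has exactly one path-by-path solution on $[0,T]$ with $Y_0=x$.
For each $x$, this solution is almost surely equal to the strong solution of
\eqref{eq:SDE} started at $x$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 1.5]{HL26}. The hypotheses there
are the same, except that $\nabla^2\sigma$ is required to be uniformly H\"older
continuous in space. Since $\sigma$ is bounded, that forces $\nabla^2\sigma$ to
be bounded, so (H$_\sigma$) holds with $\eps=1$ and a larger $\kappa_0$.
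\end{remark}

\subsection*{Methods}
Hao and L\^e compare a solution with the flow of the driftless RDE. This
requires a solvability and stability theory for RDEs with time-dependent
coefficients. It also requires Davie-type estimates along that flow, for both
Lebesgue and rough integrals, which they derive from parabolic maximal
regularity.

We observe that a much cruder reference path is enough. On an interval $[s,t]$
of length $h$, a solution $Y$ differs from
\[
 r\mapsto Y_s+\sigma(s,Y_s)W_{s,r}
\]
by the drift, the remainder $J^Y$, and a term of order $h^{1-\delta}$, with
$\delta>0$ as small as we like. The Davie estimate gains a fixed power
$h^\gamma$, which more than pays for the loss $h^{-\delta}$. After rounding
$Y_s$ to a grid, the reference paths form a countable family of Gaussian
processes. One chaining argument then yields an estimate that holds almost
surely for all paths controlled by $W$, whether or not they solve an equation
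(Proposition \ref{prop:compare}). Both existence and uniqueness follow from
this estimate.

Two further devices shorten the proof. We measure time with a clock that makes
$\sigma$ Lipschitz in time. We also pass from continuous to Borel drifts in one
step, by a series expansion of the kind used in Mikusi\'nski's construction of
the integral \cite{Mik78}.

Several ingredients are borrowed. Freezing coefficients is classical, and
dyadic chaining over grids is used in \cite{Dav07}. The time reversal formula
is from F\"ollmer, Protter and Shiryaev \cite{FPS95}; Shaposhnikov \cite{Sha16}
used it to prove Davie's estimate for shifts of a bounded function. The final
telescoping along a H\"older flow is also taken from \cite{Sha16}, where it is
traced to van Kampen; see also \cite{Dav08}. Measuring the drift term in
variation follows \cite{ALL23}, and the absorption step in Lemma
\ref{lem:local} has a counterpart in \cite[Proposition 5.4]{HL26}.

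Apart from standard stochastic calculus, we rely on the It\^o theory of
\eqref{eq:SDE} from \cite{XXZZ20}, stated as Theorem \ref{thm:ito} below. The
proof in \cite{HL26} starts from the same input. No result of \cite{HL26} is
used.

\subsection*{Structure of the paper}
Section \ref{sec:flow} introduces the clock and establishes a pathwise
expansion of the stochastic flow. Section \ref{sec:reg} proves the comparison
estimate, and Section \ref{sec:main} deduces Theorem \ref{thm:main}. Three
elementary lemmas are proved in Appendix \ref{app}.

\subsection*{Notation}
\begin{itemize}
\item $(\cF_t)$ is the augmented filtration of $W$, and $\|\cdot\|_m$ is the
norm of $L^m(\Omega)$. Moment estimates are asserted for all integers $m\ge2$.
\item $A\lesssim B$ means $A\le CB$ with a deterministic constant, which may
depend on $m$, on the data in Assumption \ref{ass}, and on a fixed radius $L$.
In almost sure statements, $C$ may also depend on $\omega$.
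\item For $I=[s,t]$ and a two-parameter function $J$, we write $J_I:=J_{s,t}$
and $\|J\|_{1,I}:=\sup_{\cP}\sum_{K\in\cP}|J_K|$, the supremum being over
partitions of $I$. For a path, these refer to its increments.
\item We fix $a\in(2,p)$ so close to $2$ that
\begin{equation}\label{eq:exponents}
 a\Big(\frac dp+\frac2q\Big)<2\quad\text{and}\quad
 \gamma:=\frac12-\frac1a\le\frac\eps2,
 \qquad\text{and we put}\quad\delta:=\frac\gamma3 .
\end{equation}
The first inequality implies $a<q$.
\end{itemize}

\section{SDEs and the Brownian rough path}\label{sec:flow}

\subsection{A clock adapted to the diffusion coefficient}
The map $t\mapsto\sigma(t,\cdot)$ has bounded variation, so it has one-sided
limits in the supremum norm. These limits equal $\sigma(t,\cdot)$ because
$\sigma$ is continuous. Hence the map is continuous, and so is its variation
$V(t)$ over $[0,t]$. Thus
\[
 \tau_t:=\frac{t+V(t)}{T+V(T)}
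\]
is an increasing homeomorphism from $[0,T]$ onto $[0,1]$. For $s\le t$ we have
\begin{equation}\label{eq:clock}
\begin{gathered}
 (t-s)+\|\sigma(t,\cdot)-\sigma(s,\cdot)\|_\infty\lesssim\tau_{s,t},\\
 \|\nabla\sigma\|_\infty\lesssim1,\qquad
 \|\nabla\sigma(t,\cdot)-\nabla\sigma(s,\cdot)\|_\infty\lesssim\tau_{s,t}^{\eps/2}.
\end{gathered}
\end{equation}
The second line follows from the Taylor bound
$\|\nabla g\|_\infty\lesssim\lambda^{-1}\|g\|_\infty+\lambda^\eps[\nabla g]_{C^\eps}$,
taken with $\lambda=1$ and with $\lambda=\tau_{s,t}^{1/2}$.

Let $\cP_n$ be the partition of $[0,T]$ into $2^n$ intervals $I$ with
$\tau_I=2^{-n}$. We call these intervals and their endpoints \emph{dyadic}. The
dyadic times are dense in $[0,T]$.

Almost surely, the It\^o lift satisfies Chen's relation
$\WW_{s,t}=\WW_{s,r}+\WW_{r,t}+W_{s,r}\otimes W_{r,t}$ and is a H\"older rough
path of every exponent in $(\frac13,\frac12)$; see \cite[Chapter 3]{FH20}. In
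particular, almost surely,
\begin{equation}\label{eq:BM}
 |W_{s,t}|^2+|\WW_{s,t}|\le C\tau_{s,t}^{1-\delta},\qquad0\le s\le t\le T .
\end{equation}

\subsection{SDEs}
The next result is \cite[Theorem 1.1 and estimate (4.10)]{XXZZ20}, specialized
to our coefficients. It is stated there for initial time $0$. Its constants
depend on the coefficients only through the bounds in Assumption \ref{ass}, so
a time shift gives the following form.

\begin{theorem}\label{thm:ito}
For each $(u,x)\in[0,T]\times\Rd$, equation \eqref{eq:SDE} on $[u,T]$ has a
pathwise unique strong solution $X^{u,x}$ with $X^{u,x}_u=x$. Let
$p',q'\in(1,\infty)$ satisfy $d/p'+2/q'<2$. Uniformly in $u\le s\le T$ and
$x,y\in\Rd$,
\begin{gather}
 \E\Big(\int_s^T|g(r,X^{u,x}_r)|\dd r\,\Big|\,\cF_s\Big)
 \lesssim\|g\|_{\widetilde\LL^{p'}_{q'}},\label{eq:krylov}\\
 \Big\|\sup_{t\in[u,T]}|X^{u,x}_t-X^{u,y}_t|\Big\|_m\lesssim|x-y|.\label{eq:lip}
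\end{gather}
\end{theorem}

By Kallenberg's form of the Yamada--Watanabe theorem \cite{Kal96}, existence
and pathwise uniqueness from fixed points imply the following. For each $s$
there is one Borel function $\Phi_s$ such that every solution on $[s,T]$, with
deterministic or random initial value, equals $\Phi_s(X_s,W_{s,\cdot})$ almost
surely. Consequently, for $u\le s$,
\begin{equation}\label{eq:markov}
 X^{u,x}|_{[s,T]}=\Phi_s(X^{u,x}_s,W_{s,\cdot}),\qquad
 X^{s,y}=\Phi_s(y,W_{s,\cdot})\qquad\text{a.s.},
\end{equation}
and $W_{s,\cdot}$ is independent of $X^{u,x}_s$.

We also recall Khasminskii's lemma. Suppose that $g\ge0$ is progressively
measurable and that $\E(\int_s^Tg_r\dd r\,|\,\cF_s)\le c$ for every $s$. Then
$\E(\int_0^Tg_r\dd r)^m\le m!\,c^m$, as one sees by writing the power as an
iterated integral. We apply this together with \eqref{eq:krylov} for $g=|b|^a$
and $(p',q')=(p/a,q/a)$. H\"older's inequality in time and the
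Burkholder--Davis--Gundy (BDG) inequality then give, for $u\le s\le t$,
\begin{equation}\label{eq:increments}
 \Big\|\int_s^t|b(r,X^{u,x}_r)|\dd r\Big\|_m\lesssim(t-s)^{\frac12+\gamma},
 \qquad\|X^{u,x}_{s,t}\|_m\lesssim(t-s)^{\frac12}.
\end{equation}

\subsection{Pathwise expansion of the flow}
Moment bounds are turned into almost sure bounds by the following two lemmas,
whose proofs are in Appendix \ref{app}.

\begin{lemma}\label{lem:max}
Let $Z_{n,i}$, where $n\ge0$ and $1\le i\le c2^{cn}$, be random variables with
$\|Z_{n,i}\|_m\le c_m$ for all $m$. For each $\eta>0$, the expectation of
$\sup_{n,i}2^{-\eta n}|Z_{n,i}|$ is bounded by a constant depending only on
$\eta$, $c$ and $(c_m)$.
\end{lemma}

\begin{lemma}\label{lem:net}
Let $F$ be a random field on a bounded set $O\subset\R^N$ whose paths are almost
surely $\beta$-H\"older continuous for some fixed $\beta>0$. Suppose that
$\|F(z)\|_m\le c_mh(z)$ for all $m$ and $z$, where $h:O\to[0,\infty)$ is
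bounded. Then, almost surely, for every $\kappa\in(0,1)$ there is $C$ such that
$|F|\le Ch^\kappa$ on $O$.
\end{lemma}

\begin{proposition}\label{prop:flow}
The fields $X^{u,x}_t$ and $D^{u,x}_t:=\int_u^tb(r,X^{u,x}_r)\dd r$ have versions
that are jointly continuous in $(u,x,t)$ and almost surely have the following
properties. For each $L\in\N$ and $\kappa\in(0,1)$ there is $C$ such that, for
all $u\le s\le t$ and $x,y\in B_L$,
\begin{enumerate}[(i)]
\item $X^{u,x}_u=x$, $D^{u,x}_u=0$, and $X^{u,x}_t=X^{s,X^{u,x}_s}_t$;
\item $|X^{u,x}_t-X^{u,y}_t|\le C|x-y|^\kappa$;
\item $|X^{u,x}_{s,t}-D^{u,x}_{s,t}-G_{s,t}(X^{u,x}_s)|\le C\tau_{s,t}^{1+\delta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1 (continuous versions).}
Let $M^{u,x}_t:=\int_u^t\sigma(r,X^{u,x}_r)\dd W_r$. For $t<u$ put
$X^{u,x}_t:=x$ and $M^{u,x}_t:=0$. If $u\le u'\le t$, then conditioning on
$\cF_{u'}$ and using \eqref{eq:markov}, \eqref{eq:lip} and
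\eqref{eq:increments} gives
\[
 \|X^{u,x}_t-X^{u',x'}_t\|_m\lesssim\|X^{u,x}_{u'}-x'\|_m
 \lesssim|x-x'|+|u-u'|^{\frac12}.
\]
For $t<u'$ the same bound follows from \eqref{eq:increments} alone. Since
$\sigma$ is bounded and Lipschitz in space, the BDG inequality transfers this
bound to $M$. The time increments of both fields are of order $|t-t'|^{1/2}$ in
every $L^m(\Omega)$. Kolmogorov's theorem therefore provides versions of $X$
and $M$ that are locally $\frac13$-H\"older in $(u,x,t)$. We take
$D^{u,x}:=X^{u,x}-x-M^{u,x}$.

By \eqref{eq:markov} and Fubini's theorem, (i) holds almost surely for fixed
parameters. By continuity it holds for all of them at once. Property (ii) is
Lemma \ref{lem:net} applied to $X^{u,x}_t-X^{u,y}_t$, with $h=|x-y|$.

\textbf{Step 2 (the expansion).}
Fix $u\le s\le t$ and $x$, and write $X=X^{u,x}$. The expression in (iii) is
$E:=M^{u,x}_{s,t}-G_{s,t}(X_s)$. Almost surely,
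\[
 E=\int_s^t\big[\sigma(r,X_r)-\sigma(s,X_s)
   -\nabla\sigma(s,X_s)\sigma(s,X_s)W_{s,r}\big]\dd W_r .
\]
By \eqref{eq:clock} and Taylor's formula, the integrand is at most a constant
times
\[
 \tau_{s,t}+|X_{s,r}|^{1+\eps}+|X_{s,r}-\sigma(s,X_s)W_{s,r}| .
\]
The last difference equals
$\int_s^rb(v,X_v)\dd v+\int_s^r[\sigma(v,X_v)-\sigma(s,X_s)]\dd W_v$. By
\eqref{eq:increments} and the BDG inequality, its $L^m(\Omega)$ norm is
$\lesssim\tau_{s,t}^{1/2+\gamma}+\tau_{s,t}$. Since $\gamma\le\eps/2\le1/2$, the
whole integrand is of order $\tau_{s,t}^{1/2+\gamma}$ in $L^m(\Omega)$. Hence
$\|E\|_m\lesssim\tau_{s,t}^{1+\gamma}$.

For $x\in B_L$, the field $E$ is a H\"older continuous function of
$(\tau_u,\tau_s,\tau_t,x)$, with a deterministic exponent. This follows from
Step 1, \eqref{eq:clock}, \eqref{eq:BM} and Chen's relation. Lemma
\ref{lem:net} with $h=\tau_{s,t}^{1+\gamma}$ and exponent
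$(1+\delta)/(1+\gamma)$ gives (iii).
\end{proof}

From now on $X$ and $D$ denote these versions. The identity
$D^{u,x}_t=\int_u^tb(r,X^{u,x}_r)\dd r$ is so far known only outside a null set
that depends on $(u,x)$. Theorem \ref{thm:exist} will remove the dependence on
$x$.

\section{Regularization estimates}\label{sec:reg}

In this section $\|f\|$ stands for $\|f\|_{\LL^p_q}$, and $C_c$ is the space of
real continuous functions with compact support in $[0,T]\times\Rd$.

\subsection{A Davie estimate for Gaussian paths}

\begin{lemma}\label{lem:gauss}
Let $f\in C_c$, $0\le s<t\le T$, $\ell:=t-s$ and $y,y'\in\Rd$. Let $A,A'$ be
matrices whose inverses have operator norm at most $\kappa_0$. Then
\begin{equation}\label{eq:gauss1}
 \Big\|\int_s^t|f(r,y+AW_{s,r})|\dd r\Big\|_m\lesssim\ell^{\frac12+\gamma}\|f\|
\end{equation}
and
\begin{multline}\label{eq:gauss2}
 \Big\|\int_s^t\big[f(r,y'+A'W_{s,r})-f(r,y+AW_{s,r})\big]\dd r\Big\|_m\\
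 \lesssim\ell^\gamma\big(|y'-y|+\ell^{\frac12}|A'-A|\big)\|f\| .
\end{multline}
\end{lemma}

\begin{proof}
By a time shift and uniform approximation, we may assume that $s=0$ and that
$f$ is smooth.

\textbf{Step 1 (integrability).}
Let $A$ be any matrix with $|A^{-1}|\le2\kappa_0$, and put
\[
 N:=\Big(\int_0^\ell|f(r,y+AW_r)|^a\dd r\Big)^{1/a}.
\]
H\"older's inequality against the Gaussian density, and then in time, gives
\[
 \E\Big(\int_u^\ell|f(r,y+AW_r)|^a\dd r\,\Big|\,\cF_u\Big)
 \lesssim\int_u^\ell\|f(r,\cdot)\|_{L^p}^a(r-u)^{-\frac{ad}{2p}}\dd r
 \lesssim\|f\|^a ,
\]
because $\frac{ad}{2p}+\frac aq<1$. By Khasminskii's lemma,
$\|N\|_m\lesssim\|f\|$ for all $m$. Since $1-\frac1a=\frac12+\gamma$, H\"older's
inequality yields \eqref{eq:gauss1} for every such $A$.

\textbf{Step 2 (reduction to a divergence).}
Put $z:=y'-y$ and $Q:=A'-A$. If $|Q|>1/(2\kappa_0)$, then \eqref{eq:gauss2}
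follows from \eqref{eq:gauss1}. Otherwise every matrix on the segment from $A$
to $A'$ has an inverse of norm at most $2\kappa_0$. We differentiate along the
segment from $(y,A)$ to $(y',A')$, and denote a generic point of it again by
$(y,A)$. It is enough to bound
\[
 \int_0^\ell\nabla f(r,y+AW_r)\cdot(z+QW_r)\dd r
\]
in $L^m(\Omega)$ by a constant times $\ell^\gamma(|z|+\ell^{1/2}|Q|)\|f\|$.
The vector field $F(r,w):=f(r,y+Aw)\,A^{-1}(z+Qw)$ satisfies
\[
 \nabla f(r,y+Aw)\cdot(z+Qw)=\dv_wF(r,w)-f(r,y+Aw)\tr(A^{-1}Q).
\]
The trace term is handled by \eqref{eq:gauss1}. It remains to estimate
$\int_0^\ell\dv_wF(r,W_r)\dd r$.

\textbf{Step 3 (time reversal).}
Let $\widehat W_r:=W_{\ell-r}$. The process
\[
 \beta_r:=\widehat W_r-\widehat W_0+\int_0^r\frac{\widehat W_v}{\ell-v}\dd v
\]
is a Brownian motion in the filtration of $\widehat W$. The integral of the
divergence is the quadratic covariation $\sum_i[F^i(\cdot,W),W^i]_\ell$. This
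is the difference between the limits of the right-point and left-point Riemann
sums for $\int F(r,W_r)\cdot\mathrm dW_r$. The right-point sums converge to
$-\int_0^\ell F(\ell-r,\widehat W_r)\cdot\mathrm d\widehat W_r$. Thus, as in
\cite{FPS95},
\begin{multline*}
 \int_0^\ell\dv_wF(r,W_r)\dd r
 =-\int_0^\ell F(r,W_r)\cdot\mathrm dW_r
  -\int_0^\ell F(\ell-r,\widehat W_r)\cdot\mathrm d\beta_r\\
  +\int_0^\ell F(r,W_r)\cdot\frac{W_r}r\dd r .
\end{multline*}
With $S:=|z|+|Q|\sup_{r\le\ell}|W_r|$ we have
$|F(r,W_r)|\lesssim S\,|f(r,y+AW_r)|$. By H\"older's inequality, each of the two
martingale terms has a bracket whose square root is $\lesssim\ell^\gamma SN$.
The last term is
\[
 \lesssim SN\Big(\int_0^\ell|W_r/r|^{a'}\dd r\Big)^{1/a'},
 \qquad a':=\frac a{a-1}<2 .
\]
By Minkowski's inequality, the third factor has $L^m(\Omega)$ norm
$\lesssim(\int_0^\ell r^{-a'/2}\dd r)^{1/a'}\lesssim\ell^\gamma$. Finally,
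$\|S\|_m\lesssim|z|+\ell^{1/2}|Q|$ and $\|N\|_m\lesssim\|f\|$ for all $m$. The
BDG inequality and H\"older's inequality on $\Omega$ complete the proof.
\end{proof}

\subsection{Almost sure regularization along controlled paths}
For a continuous path $Y$ on $I\in\cP_k$, define
\[
 R^Y_{s,t}:=Y_{s,t}-\sigma(s,Y_s)W_{s,t},\qquad
 [Y]_I:=\tau_I+\sup_{n\ge k}2^{-n\delta}\sum_{K\in\cP_n,\ K\subset I}|R^Y_K| .
\]
The interval $I$ contains $2^n\tau_I$ intervals of $\cP_n$. By \eqref{eq:BM},
the sum of $|\WW_K|$ over these intervals is at most $C2^{n\delta}\tau_I$.
Therefore, if $Y_{s,t}=D_{s,t}+G_{s,t}(Y_s)+J_{s,t}$ on $I$ for some $D$ and
$J$, then
\begin{equation}\label{eq:bracket}
 [Y]_I\le C\big(\tau_I+\|D\|_{1,I}+\|J\|_{1,I}\big),
\end{equation}
with $C$ independent of $Y$ and $I$.

A path that is not adapted may spend positive time in a Lebesgue null set, so
an almost everywhere approximation of $b$ is not sufficient. The next lemma,
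proved in Appendix \ref{app}, supplies an expansion that is valid at every
point where it converges absolutely.

\begin{lemma}\label{lem:series}
Let $f$ be a real Borel function with bounded support and $\|f\|<\infty$. There
are $f_j\in C_c$ with $\sum_j\|f_j\|<\infty$ such that $f=\sum_jf_j$ at every
point where $\sum_j|f_j|<\infty$.
\end{lemma}

\begin{proposition}\label{prop:compare}
Let $f\in\widetilde\LL^p_q$ be a real Borel function. Almost surely, for every
$L\in\N$ there is $C$ with the following property. Let $k\ge0$ and
$I=[s,t]\in\cP_k$, and let $Y,Y':I\to B_L$ be continuous paths with
\[
 [Y]_I+[Y']_I<\infty\qquad\text{and}\qquad|Y_s-Y'_s|\le2^{-k}.
\]
Then $f(r,Y_r)$ and $f(r,Y'_r)$ are integrable over $I$, and
\begin{equation}\label{eq:compare}
 \Big|\int_I\big[f(r,Y_r)-f(r,Y'_r)\big]\dd r\Big|
 \le C2^{-k\delta}\big([Y]_I+[Y']_I\big).
\end{equation}
\end{proposition}

\begin{proof}
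Fix $L$. Let $\Lambda_n\subset B_L$ be a $2^{-n}$-net of $B_L$ with
$\lesssim2^{nd}$ points. The reference paths are
\[
 \xi^{u,y}_r:=y+\sigma(u,y)W_{u,r},\qquad r\ge u .
\]

\textbf{Step 1 (one random constant).}
Let $f\in C_c$ and $n\ge1$. Take $K=[u,v]\in\cP_n$, and let
$K'=[u',v']\in\cP_{n-1}$ be the interval containing it. For $y\in\Lambda_n$ and
$y'\in\Lambda_{n-1}$, put
\begin{align*}
 \Delta(K,y,y')&:=\int_K\big[f(r,\xi^{u,y}_r)-f(r,\xi^{u',y'}_r)\big]\dd r,\\
 \rho(K,y,y')&:=|y-\xi^{u',y'}_u|+2^{-n/2}|\sigma(u,y)-\sigma(u',y')| .
\end{align*}
On $K$ we have $\xi^{u',y'}_r=\xi^{u',y'}_u+\sigma(u',y')W_{u,r}$, and both
$\xi^{u',y'}_u$ and $\rho$ are $\cF_u$-measurable. Applying \eqref{eq:gauss2}
conditionally on $\cF_u$ gives $\|2^{n\gamma}\Delta/\rho\|_m\lesssim\|f\|$. Here
$0/0:=0$; note that $\Delta=0$ when $\rho=0$.

There are $\lesssim2^{n(2d+1)}$ triples $(K,y,y')$ at level $n$. Since
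$\gamma=3\delta$, Lemma \ref{lem:max} with $\eta=\delta$ yields a random
variable $\Xi(f)$ such that, for all $n$ and all triples,
\begin{equation}\label{eq:Xi}
 |\Delta(K,y,y')|\le\Xi(f)\,2^{-2n\delta}\rho(K,y,y'),
 \qquad\E\,\Xi(f)\lesssim\|f\| .
\end{equation}

\textbf{Step 2 (chaining).}
Keep $f\in C_c$, and fix $\omega$ satisfying \eqref{eq:BM} and \eqref{eq:Xi}.
Let $I$ and $Y$ be as in the statement. We claim that, for any
$y_I\in\Lambda_k$ with $|y_I-Y_s|\le2^{1-k}$,
\begin{equation}\label{eq:onepath}
 \Big|\int_I\big[f(r,Y_r)-f(r,\xi^{s,y_I}_r)\big]\dd r\Big|
 \le C\,\Xi(f)\,2^{-k\delta}[Y]_I ,
\end{equation}
where $C$ does not depend on $f$, $I$, $Y$ or $y_I$.

For $n>k$ and each $K=[u,v]\in\cP_n$ contained in $I$, choose
$y_K\in\Lambda_n$ within $2^{-n}$ of $Y_u$. For $n\ge k$ set
\[
 S_n:=\sum_{K=[u,v]\in\cP_n,\ K\subset I}\ \int_Kf(r,\xi^{u,y_K}_r)\dd r .
\]
Because $f$, $Y$ and $W$ are uniformly continuous,
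$S_n\to\int_If(r,Y_r)\dd r$. Moreover,
$S_n-S_{n-1}=\sum_K\Delta(K,y_K,y_{K'})$ for $n>k$.

To estimate the corresponding $\rho$, write
\begin{multline*}
 y_K-\xi^{u',y_{K'}}_u
 =R^Y_{u',u}+(y_K-Y_u)+(Y_{u'}-y_{K'})\\
 +\big[\sigma(u',Y_{u'})-\sigma(u',y_{K'})\big]W_{u',u}.
\end{multline*}
This has norm at most $|R^Y_{u',u}|+C2^{-n}$. By \eqref{eq:clock},
\[
 |\sigma(u,y_K)-\sigma(u',y_{K'})|\lesssim2^{-n}+|Y_{u',u}|
 \lesssim2^{-n}+|R^Y_{u',u}|+|W_{u',u}| .
\]
Together with \eqref{eq:BM}, these bounds give
\[
 \rho(K,y_K,y_{K'})\le C\big(|R^Y_{u',u}|+2^{-n(1-\delta)}\big).
\]
Either $u'=u$, or $[u',u]$ is the other interval of $\cP_n$ inside $K'$.
Summing over $K$ therefore gives
$\sum_K\rho(K,y_K,y_{K'})\le C2^{n\delta}[Y]_I$. By \eqref{eq:Xi},
\[
 |S_n-S_{n-1}|\le C\,\Xi(f)\,2^{-n\delta}[Y]_I .
\]
Summing over $n>k$ proves \eqref{eq:onepath}.

A point $y_I\in\Lambda_k$ within $2^{-k}$ of $Y_s$ is admissible in
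\eqref{eq:onepath} for both $Y$ and $Y'$. So \eqref{eq:compare} holds for
$f\in C_c$, with constant $C\,\Xi(f)$.

\textbf{Step 3 (Borel functions).}
The paths stay in $B_L$, so we may replace $f$ by $f\1_{B_L}$. Let $(f_j)$ be
given by Lemma \ref{lem:series}. By \eqref{eq:Xi} and \eqref{eq:gauss1}, the
series
\[
 \sum_j\big(\Xi(f_j)+\Xi(|f_j|)\big)
 \qquad\text{and}\qquad
 \sum_j\int_I|f_j(r,\xi^{s,y}_r)|\dd r
\]
have finite expectation. Almost surely, then, the first is finite and the
second is finite for each of the countably many choices of $k$,
$I=[s,t]\in\cP_k$ and $y\in\Lambda_k$.

On this event, \eqref{eq:onepath} applied to $|f_j|$ shows that
$\sum_j\int_I|f_j(r,Y_r)|\dd r<\infty$ for every path $Y$ as in the statement.
Hence $f(r,Y_r)=\sum_jf_j(r,Y_r)$ for almost every $r\in I$, and the series
converges in $L^1(I)$. The same is true of $Y'$. Summing the estimates
\eqref{eq:compare} for the functions $f_j$ gives \eqref{eq:compare} for $f$,
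with constant $C\sum_j\Xi(f_j)$.
\end{proof}

\section{Path-by-path existence and uniqueness}\label{sec:main}

For a given $\omega$, call a pair $(u,x)$ \emph{regular} if $b(r,X^{u,x}_r)$ is
integrable over $[u,T]$ and
\[
 D^{u,x}_t=\int_u^tb(r,X^{u,x}_r)\dd r\qquad\text{for all }t\in[u,T].
\]
Each fixed pair is almost surely regular. If $(u,x)$ is regular, then
Proposition \ref{prop:flow}(iii) says that
$|J^{X^{u,x}}_{s,t}|\le C\tau_{s,t}^{1+\delta}$. So $X^{u,x}$ is a path-by-path
solution on $[u,T]$, with $\theta=1/(1+\delta)$.

Let $\Omega_0$ be an event of probability one on which
\begin{itemize}
\item \eqref{eq:BM} and the conclusions of Proposition \ref{prop:flow} hold;
\item the conclusion of Proposition \ref{prop:compare} holds for $|b|$ and for
each component of $b$;
\item $(u,x)$ is regular whenever $u$ is dyadic and $x\in\mathbb Q^d$.
\end{itemize}
We fix $\omega\in\Omega_0$. The rest of the argument is deterministic.

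By \eqref{eq:bracket} and Proposition \ref{prop:flow}(iii), for all $u$, all
$x\in B_L$ and all dyadic $I\subset[u,T]$,
\begin{equation}\label{eq:flowbracket}
 [X^{u,x}]_I\le C\big(\tau_I+\|D^{u,x}\|_{1,I}\big).
\end{equation}

\subsection{An a priori estimate}

\begin{lemma}\label{lem:local}
For every $L\in\N$ there are $k_0$ and $C$ with the following property. Let
$(u,x)$ be regular, and suppose that $X:=X^{u,x}$ stays in $B_L$. Let $k\ge k_0$
and let $I=[s,t]\in\cP_k$ be contained in $[u,T]$. Let $Y:I\to B_L$ be
continuous, with $[Y]_I<\infty$ and $|Y_s-X_s|\le2^{-k}$. Then
$\mu:=[Y]_I+\int_I|b(r,Y_r)|\dd r$ is finite, and
\[
 \int_I|b(r,X_r)|\dd r\le3\mu,\qquad
 \Big|\int_I\big[b(r,X_r)-b(r,Y_r)\big]\dd r\Big|\le C2^{-k\delta}\mu .
\]
\end{lemma}

\begin{proof}
The number $\nu:=\int_I|b(r,X_r)|\dd r$ is finite by regularity, and
\eqref{eq:flowbracket} gives $[X]_I\le C(\mu+\nu)$. Proposition
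\ref{prop:compare} for $|b|$ shows that $\mu$ is finite and that
\[
 \nu\le\mu+C2^{-k\delta}(\mu+\nu).
\]
Choose $k_0$ with $C2^{-k_0\delta}\le\frac12$. Then $\nu\le3\mu$, and hence
$[X]_I\le C\mu$. The second estimate is now Proposition \ref{prop:compare} for
the components of $b$.
\end{proof}

\subsection{Existence}

\begin{theorem}\label{thm:exist}
For every dyadic $u<T$ and every $x\in\Rd$, the pair $(u,x)$ is regular. In
particular, $X^{u,x}$ is a path-by-path solution on $[u,T]$.
\end{theorem}

\begin{proof}
Choose $x_j\in\mathbb Q^d$ converging to $x$. Write $X^j,D^j$ for
$X^{u,x_j},D^{u,x_j}$, and $X,D$ for $X^{u,x},D^{u,x}$. Then $X^j\to X$ and
$D^j\to D$ uniformly on $[u,T]$, and all the paths $X^j$ and $X$ stay in some
ball $B_L$.

Fix $k\ge k_0$ such that $u$ is an endpoint in $\cP_k$. Choose $i$ so that
$\sup_t|X^j_t-X^i_t|\le2^{-k}$ for all $j\ge i$. Apply the first estimate of
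Lemma \ref{lem:local} to $X^j$, with $Y=X^i$, on each interval of $\cP_k$ in
$[u,T]$. It shows that the variations $\|D^j\|_{1,[u,T]}$, $j\ge i$, are
bounded. Hence $\|D\|_{1,[u,T]}<\infty$. By \eqref{eq:flowbracket}, $[X]_I$ is
finite for every dyadic $I\subset[u,T]$, and Proposition \ref{prop:compare}
shows that $b(r,X_r)$ is integrable over $[u,T]$.

Now let $t>u$ be dyadic, and let $k\ge k_0$ be any level at which $u$ and $t$
are endpoints. For large $j$ we have $\sup_r|X^j_r-X_r|\le2^{-k}$. Apply the
second estimate of Lemma \ref{lem:local} to $X^j$, with $Y=X$, and sum over the
intervals of $\cP_k$ in $[u,t]$. Using \eqref{eq:flowbracket}, we obtain
\[
 \Big|D^j_t-\int_u^tb(r,X_r)\dd r\Big|
 \le C2^{-k\delta}\Big(1+\|D\|_{1,[u,T]}+\int_u^T|b(r,X_r)|\dd r\Big).
\]
Letting $j\to\infty$ and then $k\to\infty$ gives $D_t=\int_u^tb(r,X_r)\dd r$.
By continuity this identity holds for all $t\in[u,T]$.
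\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{thm:unique}
Every path-by-path solution $Y$ on $[0,T]$ equals $X^{0,Y_0}$.
\end{theorem}

\begin{proof}
Let $J^Y$ have finite $\theta$-variation, where $\theta<1$. By continuity of the
flow, there is a ball $B_L$ containing $Y$ and all the paths $X^{s,Y_s}$,
$s\in[0,T]$. The quantity
\[
 w(I):=\tau_I+\int_I|b(r,Y_r)|\dd r+\|J^Y\|_{1,I}
\]
is finite and superadditive. By \eqref{eq:bracket}, $[Y]_I\le Cw(I)$ for dyadic
$I$.

Let $I=[s,t]\in\cP_k$ with $k\ge k_0$, and put $X:=X^{s,Y_s}$. The pair
$(s,Y_s)$ is regular by Theorem \ref{thm:exist}. The expansions of $Y$ and $X$
over $I$ contain the same term $G_{s,t}(Y_s)$, so
\[
 Y_t-X_t=\int_I\big[b(r,Y_r)-b(r,X_r)\big]\dd r+J^Y_I-J^X_I .
\]
We bound the integral by Lemma \ref{lem:local} and $J^X_I$ by Proposition
\ref{prop:flow}(iii). Since $w(I)\ge2^{-k}$, this gives
\begin{equation}\label{eq:localerror}
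 |Y_t-X^{s,Y_s}_t|\le C2^{-k\delta}w(I)+|J^Y_I| .
\end{equation}

Fix a dyadic time $v>0$, and choose $\kappa\in(\theta,1)$ with
$\kappa(1+\delta)>1$. For large $k$, the flow property gives
\[
 Y_v-X^{0,Y_0}_v=\sum_{[s,t]\in\cP_k,\ t\le v}
 \Big(X^{t,Y_t}_v-X^{t,X^{s,Y_s}_t}_v\Big).
\]
Apply Proposition \ref{prop:flow}(ii) and \eqref{eq:localerror} to each term,
and use $w(I)^\kappa\le2^{k(1-\kappa)}w(I)$. We find
\[
 |Y_v-X^{0,Y_0}_v|
 \le C2^{-k(\kappa(1+\delta)-1)}w([0,T])
 +C\max_{I\in\cP_k}|J^Y_I|^{\kappa-\theta}\sum_{I\in\cP_k}|J^Y_I|^\theta .
\]
The last sum is bounded in $k$. The maximum tends to zero because $J^Y$ is
continuous and vanishes on the diagonal. Letting $k\to\infty$ gives
$Y_v=X^{0,Y_0}_v$. Since dyadic times are dense, the two paths coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\omega\in\Omega_0$ and $x\in\Rd$. By Theorem \ref{thm:exist},
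$X^{0,x}(\omega)$ is a path-by-path solution starting at $x$, and by Theorem
\ref{thm:unique} it is the only one. For fixed $x$, the process $X^{0,x}$ is a
continuous modification of the strong solution, so the two are
indistinguishable.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:max}]
For any $m>c/\eta$,
\[
 \E\sup_{n,i}2^{-\eta nm}|Z_{n,i}|^m
 \le c\,c_m^m\sum_{n\ge0}2^{(c-\eta m)n}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:net}]
We may assume that $h\le1$, and it suffices to treat rational $\kappa$. Let
$O_n:=\{h\le2^{-n}\}$. Choose a $2^{-n/\beta}$-net $O_n'\subset O_n$ of $O_n$
with at most a constant times $2^{nN/\beta}$ points. Apply Lemma \ref{lem:max}
to the variables $2^nF(z)$, $z\in O_n'$, with $\eta=1-\kappa$. Almost surely,
$|F|\le C2^{-\kappa n}$ on $O_n'$ for all $n$. By H\"older continuity, the same
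bound holds on $O_n$ with a larger $C$. Given $z\in O$, take $n$ with
$2^{-n-1}<h(z)\le2^{-n}$, or let $n\to\infty$ if $h(z)=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:series}]
Since $p,q<\infty$, there are $g_i\in C_c$, supported in a common bounded set,
with $\sum_i\|g_i\|<\infty$ and $\sum_ig_i=f$ in norm. Then $\sum_ig_i=f$
pointwise outside a bounded null set $\mathcal N$.

By outer regularity, there are bounded sets $U_l\supset\mathcal N$, open in
$[0,T]\times\Rd$, with $\|\1_{U_l}\|\le2^{-l}$. Each $\1_{U_l}$ is the pointwise
increasing limit of nonnegative functions in $C_c$, and the convergence also
holds in norm. Passing to a rapidly convergent subsequence and taking
differences, we obtain $0\le\varphi_{l,i}\in C_c$ with
\[
 \sum_i\varphi_{l,i}=\1_{U_l}\quad\text{everywhere},\qquad
 \sum_i\|\varphi_{l,i}\|\le2^{1-l}.
\]
Let $(f_j)$ enumerate all the functions $g_i$, $\varphi_{l,i}$ and
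$-\varphi_{l,i}$. Then $\sum_j\|f_j\|<\infty$, and $\sum_j|f_j|=\infty$ on
$\mathcal N$. A point of absolute convergence therefore lies outside
$\mathcal N$. At such a point the terms $\pm\varphi_{l,i}$ cancel, and the sum
equals $f$.
\end{proof}

\end{document}
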